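\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Sie}{\mathcal{S}}
\newcommand{\tn}{\widetilde{\nabla}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Contact metric Ricci solitons and Siegel domains]
{Ricci soliton contact metric manifolds and horospheres of Siegel domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

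\begin{abstract}
The Heisenberg groups and the contact metric $(0,4)$-spaces are nongradient Ricci solitons, and both are horospheres in Hermitian symmetric spaces. We show that homogeneity plays no role in this phenomenon. Every Siegel domain, with its complete K\"ahler--Einstein metric, has a horosphere which is a contact metric nongradient Ricci soliton and which determines the domain. This gives infinite-dimensional families in every odd dimension greater than three. Our main theorem is a converse. Consider a complete, simply-connected contact metric hypersurface of bounded curvature and dimension greater than three in an arbitrary K\"ahler manifold. If it is a nontrivial Ricci soliton whose potential field is induced by an ambient homothetic field, then it is isomorphic to one of these horospheres or to $E^{n+1}\times S^n(4)$. We also characterize the same list intrinsically in two ways, one of which puts no condition on the potential field.
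\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\eta,\xi,\varphi,g)$ be a connected contact metric manifold of dimension $2n+1$, with Ricci operator $Q$ and $h:=(1/2)\Lie_\xi\varphi$. We assume $n\ge2$ throughout, and call $M$ \textit{strongly pseudoconvex} if its CR-structure is integrable.

\begin{Def}
We say that $M$ is \textit{$(\eta,h)$-Einstein} if there are constants $a,b,c$ such that
\begin{align}\label{eq:eh}
Q=aI+bh+c\,\eta\otimes\xi .
\end{align}
\end{Def}

The non-Sasakian $(\kappa,\mu)$-spaces are strongly pseudoconvex and $(\eta,h)$-Einstein (\cite{BKP}). Their nullity condition determines the whole local geometry (\cite{Bo}), whereas \eqref{eq:eh} involves only the Ricci tensor.

A metric $g$ is a \textit{Ricci soliton} with \textit{potential field} $X$ if
\begin{align}\label{eq:sol}
\Ric=\lambda g+\Lie_Xg
\end{align}
for some $\lambda\in\R$. It is \textit{nontrivial} if it is not Einstein, \textit{expanding} if $\lambda<0$, and \textit{shrinking} if $\lambda>0$. Ghosh and Sharma (\cite{GS1}) proved that nontrivial Sasakian Ricci solitons, such as the Heisenberg groups, satisfy \eqref{eq:eh}. For $(\kappa,\mu)$-spaces they obtained a list of candidates, which was settled by Cho, Hashinaga, Kubo, Taketomi, and Tamaru.

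\begin{Thm}[\cite{GS2,CHKTT}]\label{thm:old}
A complete, simply-connected, non-Sasakian $(\kappa,\mu)$-space is a nontrivial Ricci soliton exactly when it is $E^{n+1}\times S^n(4)$ or the $(0,4)$-space. The latter is a homogeneous real hypersurface of the noncompact Grassmannian $G_2^\ast(\R^{n+3})$.
\end{Thm}

These examples are homogeneous, and the proof in \cite{CHKTT} is Lie-theoretic. This leaves two questions. Which contact metric manifolds are Ricci solitons, once homogeneity is dropped? In which K\"ahler manifolds are they realized?

Note that $G_2^\ast(\R^{n+3})$ is the tube domain over the Lorentz cone. We replace it by an arbitrary Siegel domain $\Sie(\Omega,H)\subset\C^{n+1}$, for instance the tube over any open convex cone $\Omega\subset\R^{n+1}$ containing no line. A level set of the volume density of its complete K\"ahler--Einstein metric will be called its \textit{horosphere}, and denoted by $M(\Omega,H)$. Section~\ref{sec:siegel} contains the definitions and the normalization.

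\begin{Thm}\label{thm:ex}
Let $\Sie(\Omega,H)\subset\C^{n+1}$ be a Siegel domain with $\dim\Omega=r+1$.
\begin{enumerate}
\item $M(\Omega,H)$ is a complete strongly pseudoconvex contact metric manifold of bounded curvature, diffeomorphic to $\R^{2n+1}$. It is a nongradient expanding Ricci soliton with $\rank h=2r$ and
\begin{align}\label{eq:Q}
Q=-2(n+r+2)I+2(n+1)(I+h+\eta\otimes\xi).
\end{align}
\item Two such horospheres are isomorphic as contact metric manifolds if and only if the domains are biholomorphic. Each isometry class contains only finitely many of these isomorphism classes.
\item $M(\Omega,H)$ is a homogeneous Riemannian manifold if and only if the domain is homogeneous.
\end{enumerate}
\end{Thm}

Since convex cones in $\R^{n+1}$ have infinite-dimensional moduli, so do contact metric Ricci solitons on $\R^{2n+1}$. Our main result recovers the Siegel domain from the soliton, with no assumption of symmetry.

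\begin{Thm}\label{thm:main}
Let $M$ be a complete, simply-connected, strongly pseudoconvex contact metric manifold of bounded curvature and dimension $2n+1\ge5$. Then the following are equivalent$:$
\begin{enumerate}
\item $M$ is isomorphic to $E^{n+1}\times S^n(4)$ or to the horosphere of a Siegel domain.
\item $M$ is $(\eta,h)$-Einstein and is a nontrivial Ricci soliton.
\item $M$ can be realized as a real hypersurface of a K\"ahler manifold, and is a nontrivial Ricci soliton whose potential field is the tangential part of a homothetic $($for example, Killing$)$ vector field of the ambient space.
\item $M$ is a nontrivial Ricci soliton with a potential field $X$ which preserves $\ker\eta$ and satisfies $\Lie_XQ=0$.
\end{enumerate}
\end{Thm}

The condition $\Lie_XQ=0$ holds for algebraic Ricci solitons and for rigid gradient ones. The construction also gives closed examples.

\begin{Cor}\label{cor}
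There exist closed strongly pseudoconvex contact metric five-manifolds which are locally nontrivial Ricci solitons and are not locally homogeneous.
\end{Cor}

We mention the closest related work. The link between Ricci solitons and Einstein metrics of one dimension higher goes back to Lauret (\cite{La}), and Einstein extensions without homogeneity were studied by Alekseevsky and Nikolayevsky (\cite{AN}). As Riemannian manifolds, our horospheres have the bundle form considered by Lott (\cite{Lo}) and by Lafuente and Thompson (\cite{LT}), who constructed inhomogeneous solitons over closed surfaces. For homogeneous domains, the potential of constant gradient length used below is due to Kai and Ohsawa (\cite{KO}). The Einstein case, which we exclude, is treated for compact manifolds by Cappelletti-Montano (\cite{CM}).

The curvature bound in Theorem~\ref{thm:main} cannot be removed (Remark~\ref{rem:CY}). We do not decide whether every nontrivial Ricci soliton satisfying the standing hypotheses of Theorem~\ref{thm:main} is $(\eta,h)$-Einstein.

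\section{Notes on contact metric manifolds}

This section collects the formulas for the Ricci operator that we need. We use the conventions of \cite{Bl}. Thus
$d\eta=\Phi$, where $\Phi(Y,Z):=g(Y,\varphi Z)$ and $2d\eta(Y,Z)=Y\eta(Z)-Z\eta(Y)-\eta([Y,Z])$.
Put $D:=\ker\eta$ and $|h|^2:=\tr h^2$. On every contact metric manifold one has
\begin{align}\label{eq:basic}
\begin{aligned}
&\nabla\xi=-\varphi-\varphi h, && Q\xi=2n\xi-\dv(\varphi h),\\
&\dv\varphi=2n\xi, && \Ric(\xi,\xi)=2n-|h|^2 ,
\end{aligned}
\end{align}
and $R(\cdot,\xi)\xi=I-h^2+\varphi\nabla_\xi h$ on $D$. We also use
\begin{align}\label{eq:k}
k:=\Lie_\xi(\varphi h)=\varphi\Lie_\xi h+2h^2=\varphi\nabla_\xi h-2h .
\end{align}
Both $h$ and $k$ are symmetric, annihilate $\xi$, and anticommute with $\varphi$.

Strong pseudoconvexity means that
\begin{align}\label{eq:CR}
[\varphi Y,\varphi Z]-[Y,Z]=\varphi([\varphi Y,Z]+[Y,\varphi Z])
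\end{align}
for all sections $Y,Z$ of $D$. Let $\nabla^D$ be the connection induced on $D$. Then $\nabla^D\varphi$ is a linear algebraic expression in the Nijenhuis tensor, the difference of the two sides of \eqref{eq:CR} (\cite{Ta}, \cite[Chapter~6]{Bl}). In particular, it vanishes in the strongly pseudoconvex case.

Take a local orthonormal frame $e_1,\dots,e_{2n}$ of $D$ with $e_{n+i}=\varphi e_i$, and put
\begin{align*}
\vartheta(Y):=\sum_{i=1}^n g(\nabla_Ye_i,\varphi e_i),\qquad \gamma:=2\,d\vartheta .
\end{align*}
The closed form $\gamma$ does not depend on the frame. The next lemma is a version of the known comparison with the Webster Ricci tensor (see \cite{Ta,CM}).

\begin{Lem}\label{lem:ric}
If $M$ is strongly pseudoconvex, then for $Y\in TM$ and $Z\in D$,
\begin{align*}
\Ric(Y,Z)=-\gamma(Y,\varphi Z)+g\bigl(Y,(2n-2)Z+2nhZ+kZ\bigr).
\end{align*}
In particular, the part of $Q|_D$ anticommuting with $\varphi$ is $2nh+k$.
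\end{Lem}

\begin{proof}
Put $A:=\varphi+\varphi h$ and $R(Y,Z,U,U'):=g(R(Y,Z)U,U')$. The curvature of $\nabla^D$ is $R^D=R+\Gamma$, where
\begin{align*}
\Gamma(Y,Z,U,U'):=g(AZ,U)g(AY,U')-g(AY,U)g(AZ,U').
\end{align*}
Since $\nabla^D\varphi=0$, the tensor $R^D$ is $\varphi$-invariant in its last two arguments, and $2\gamma(Y,Z)=\sum_j R^D(Y,Z,e_j,\varphi e_j)$. The first Bianchi identity gives
$2\sum_j R(e_j,Y,\varphi Z,\varphi e_j)=-\sum_j R(Y,\varphi Z,e_j,\varphi e_j)$.
Hence $\sum_jR(e_j,Y,Z,e_j)+\gamma(Y,\varphi Z)$ equals
\begin{align*}
\tfrac12\sum_j\Gamma(Y,\varphi Z,e_j,\varphi e_j)+\sum_j\Gamma(e_j,Y,\varphi Z,\varphi e_j)-\sum_j\Gamma(e_j,Y,Z,e_j).
\end{align*}
With their signs, these three terms are the bilinear forms of $h^2-I$, of $2n(I+h)-(I+h)^2$, and of $h^2-I$. Adding $R(\cdot,\xi)\xi=I-h^2+2h+k$ gives the formula. It shows that $\gamma(Y,\varphi Z)$ is symmetric on $D$, and hence $\varphi$-invariant.
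\end{proof}

\begin{Lem}\label{lem:scale}
Let $M$ be strongly pseudoconvex.
\begin{enumerate}
\item Suppose that $Q\xi\in\R\xi$, and that the part of $Q|_D$ commuting with $\varphi$ is $aI$ for a function $a$. Then $a$ is constant and $\gamma=(a+2-2n)\Phi$.
\item Suppose that $\gamma=(a+2-2n)\Phi$ for a constant $a$. For constants $x,z>0$, the Ricci operator $\widetilde Q$ of $\widetilde g:=x\,g|_D+z\,\eta\otimes\eta$ is given by
\begin{align}\label{eq:scale}
\widetilde Q|_D=\Bigl(\frac{a+2}{x}-\frac{2z}{x^2}\Bigr)I+\frac{2n}{x}h+\frac1z k,\qquad
\widetilde Q\xi=\Bigl(\frac{2nz}{x^2}-\frac{|h|^2}{z}\Bigr)\xi .
\end{align}
\end{enumerate}
The $\xi$-component of the last formula holds on every contact metric manifold.
\end{Lem}

\begin{proof}
In (1), Lemma~\ref{lem:ric} gives the formula for $\gamma$. Hence $da\wedge\Phi=0$, and $a$ is constant because $n\ge2$.

For (2), the form $(z/x)\eta$, the metric $(z/x^2)\widetilde g$, and $\varphi$ define a contact metric structure. Its tensors $h$ and $k$ are $(x/z)h$ and $(x/z)^2k$. By the Koszul formula, its form $\vartheta$ is $\vartheta-n(z/x-1)\eta$. Now apply Lemma~\ref{lem:ric} and \eqref{eq:basic} to this structure.
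\end{proof}

Finally, let $M$ be a real hypersurface of a K\"ahler manifold, with unit normal $N$ and $S:=\overline\nabla N$. Its structure is defined by $\xi:=-JN$ and $\varphi Y:=JY-\eta(Y)N$. It satisfies \eqref{eq:CR} and $\nabla\xi=-\varphi S$. Hence it is contact metric if and only if $S\varphi+\varphi S=2\varphi$. In that case \eqref{eq:basic} shows that
\begin{align}\label{eq:shape}
S-I-h\ \text{ is a multiple of }\ \eta\otimes\xi .
\end{align}

\section{Notes on Ricci solitons}

For a solution of \eqref{eq:sol} we put $P:=Q-\lambda I$, so that $\Lie_Xg=g(P\cdot,\cdot)$. We will use the following known results.

\begin{Prop}\label{prop:known}
\begin{enumerate}
\item If the scalar curvature is constant, then $\tr(QP)=0$. If moreover $X$ is a gradient, then $QX=0$.
\item $($\cite{Na}$)$ A complete shrinking Ricci soliton of bounded curvature, with a complete potential field, admits a gradient potential field.
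\item $($\cite{PW}$)$ Consider a complete, simply-connected gradient Ricci soliton with $\lambda\ne0$ and constant scalar curvature. If the eigenvalues of $Q$ lie between $0$ and $\lambda$, then it is the product of a Euclidean space and an Einstein manifold with constant $\lambda$.
\end{enumerate}
\end{Prop}

The next lemma will take the place of homogeneity. Let $\psi_t$ be the local flow of $X$, and put $g_t:=g(e^{tP}\cdot,\cdot)$.

\begin{Lem}\label{lem:weight}
Suppose that $\Lie_XQ=0$. Then $\psi_t^\ast g=g_t$. If $g$ is complete and has bounded curvature, then$:$
\begin{enumerate}
\item $X$ is complete, and all covariant derivatives of $Q$ are bounded.
\item For every bounded tensor field $A$, the norm $|\psi_t^\ast A|_{g_t}$ is bounded for $t\in\R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\psi_t^\ast P=P$, we have $\frac{d}{dt}\psi_t^\ast g=(\psi_t^\ast g)(P\cdot,\cdot)$, which gives the first claim. The identity $X|X|^2=g(PX,X)$ shows that the speed of an integral curve grows at most exponentially, so $X$ is complete. The soliton therefore generates a complete Ricci flow of bounded curvature on an interval around $0$, and Shi's estimates (\cite{Sh}) finish (1). Assertion (2) follows from $|\psi_t^\ast A|_{g_t}=|A|_g\circ\psi_t$.
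\end{proof}

\section{The horosphere of a Siegel domain}\label{sec:siegel}

In this section we prove Theorem~\ref{thm:ex} and Corollary~\ref{cor}.

\subsection{Invariant K\"ahler metrics}

Let $V$ be a real vector space of dimension $r+1$, and $W$ a complex vector space of dimension $n-r$, where $0\le r\le n$. Let $\Omega\subset V$ be an open convex cone containing no line. Let $H:W\times W\to V\otimes\C$ be a Hermitian map, linear in the first variable, with $H(w,w)\in\overline\Omega\setminus\{0\}$ for $w\neq0$.

\begin{Def}
The \textit{Siegel domain} of $(\Omega,H)$ is
\begin{align*}
\Sie(\Omega,H):=\{(z,w)\in(V\otimes\C)\times W\mid y:=\im z-H(w,w)\in\Omega\}.
\end{align*}
\end{Def}

This domain is convex, contains no complex line, and is biholomorphic to a bounded domain. It is preserved by the dilations $(z,w)\mapsto(e^{2t}z,e^tw)$, whose generator we denote by $\delta$. It is also preserved by the group $G$ of the maps
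\begin{align*}
(z,w)\mapsto(z+x_0+2iH(w,w_0)+iH(w_0,w_0),\,w+w_0)\qquad(x_0\in V,\ w_0\in W).
\end{align*}
The Lie algebra of $G$ is $V\oplus W$, where $V$ is central and $[w,w']=4\im H(w,w')$. We identify $G\times\Omega$ with $\Sie(\Omega,H)$ by $(q,y)\mapsto q\cdot(iy,0)$.

We call a smooth function $B$ on $\Omega$ \textit{admissible} if
\begin{align*}
B(e^{2t}y)=B(y)-t,\qquad B''>0,\qquad B'(H(w,w))<0\quad(w\ne0).
\end{align*}
Put $s:=B(y)$, and let $\overline g_B$ be the $J$-invariant part of the Euclidean Hessian of $s$. This is a K\"ahler metric, invariant under $G$ and the dilations. At $(iy,0)$, with $x:=\operatorname{Re}z$, it is given by
\begin{align}\label{eq:metric}
\overline g_B=\tfrac12B''(dy,dy)-2B'(H(dw,dw))+\tfrac12B''(dx,dx).
\end{align}

\begin{Prop}\label{prop:level}
Let $B$ be admissible. Then $N:=\overline\nabla s$ has unit length, and $M_B:=\{s=0\}$ is a contact metric hypersurface with $S=I+h+\eta\otimes\xi$, $\rank h=2r$, and
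\begin{align}\label{eq:gauss}
\Ric=\overline{\Ric}|_{TM_B}+2(n+1)\,g(S\cdot,\cdot).
\end{align}
The tangential part $X$ of $(n+1)\delta$ satisfies
\begin{align*}
\Lie_Xg=2(n+1)\,g(S\cdot,\cdot),\qquad \Lie_XS=0,\qquad \Lie_X\eta=2(n+1)\eta .
\end{align*}
\end{Prop}

\begin{proof}
Homogeneity of $B$ gives $B'(y)=-1/2$ and $B''(y,\cdot)=-B'$. Hence $|N|=1$, and the flow of $N$ on $G\times\Omega$ is $(q,y)\mapsto(q,e^{-2t}y)$. This flow multiplies the three terms of \eqref{eq:metric} by $1$, $e^{2t}$, and $e^{4t}$.

Let $V_0$ be the distribution tangent to the level sets of $B$ in the factor $\Omega$. Let $V_1$ and $V_2$ be the left-invariant distributions defined by $W$ and $V$. We have shown that $S=j$ on $V_j$ and that $\Lie_NS=0$. Thus $\overline\nabla_NS=0$, and the Riccati equation gives $\overline R(\cdot,N)N=-S^2$. Since $\tr S=2n+2$, the Gauss equation reduces to \eqref{eq:gauss}.

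The vector $\xi=-JN$ lies in $V_2$ and corresponds to $-2y\in V$. The tensor $\varphi$ preserves $V_1$ and exchanges $V_0$ with $V_2\cap D$. So $S\varphi+\varphi S=2\varphi$, and \eqref{eq:shape} gives the assertions on $h$.

Finally, $\delta s=-1$, so $X=(n+1)(\delta+N)$. The flow of $\delta+N$ fixes $y$ and acts on $G$ by the automorphisms $(x_0,w_0)\mapsto(e^{2t}x_0,e^tw_0)$. This gives the last three formulas.
\end{proof}

\subsection{The K\"ahler--Einstein metric}

By \cite{CY,MY}, the domain $\Sie(\Omega,H)$ has a unique complete K\"ahler--Einstein metric $\overline g$ with constant
\begin{align*}
\lambda:=-2(n+r+2).
\end{align*}
By uniqueness, $\overline g$ is invariant under all holomorphic automorphisms. Let $\rho$ be its volume density with respect to a Lebesgue measure, and put $s:=-\lambda^{-1}\log\rho$. The Einstein equation says that $\overline g$ is the $J$-invariant part of the Euclidean Hessian of $s$. The group $G$ preserves Lebesgue measure, and the dilations have Jacobian $e^{-\lambda t}$. Hence $s=B(y)$ for an admissible function $B$, and $\overline g=\overline g_B$.

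\begin{Def}
For this function $B$, we call $M(\Omega,H):=M_B$ the \textit{horosphere} of $\Sie(\Omega,H)$.
\end{Def}

For $r=0$ this is the Heisenberg group. For $r=n$ it is $\R^{n+1}\times\Sigma$, where $\Sigma$ is a hyperbolic affine sphere asymptotic to $\Omega$ (see \cite{Lof}). The hyperboloid gives the hypersurface of Theorem~\ref{thm:old}.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
(1) Proposition~\ref{prop:level} gives \eqref{eq:Q} and \eqref{eq:sol}. The hypersurface is closed, hence complete, and it is diffeomorphic to $G\times(\Omega/\R_{>0})\cong\R^{2n+1}$. A convex domain without complex lines is uniformly squeezing (\cite{NA}), and the K\"ahler--Einstein metric of a uniformly squeezing domain has bounded curvature (\cite[Theorem~2]{Ye}). By the Gauss equation, $M(\Omega,H)$ has bounded curvature too.

The scalar curvature is the nonzero constant $-2n-2r(2n+1)$. So every homothetic field is Killing, and the metric determines the soliton constant. Suppose that there is a gradient potential field. By Proposition~\ref{prop:known}~(1), $Q$ has a kernel. Its eigenvalues on $V_0,V_1,V_2$ are $\lambda$, $-2(r+1)$, $2(n-r)$, so $r=n$. Then $V_2=\ker Q$ is parallel by Proposition~\ref{prop:known}~(3). This is impossible, since $\nabla_Y\xi=-2\varphi Y\in V_0$ for $Y\in V_2\cap D$.

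(2) The flow of $N$ identifies the domain with $M(\Omega,H)\times\R$, equipped with $dt^2+g(e^{2tS}\cdot,\cdot)$. Since the metric $g$ determines $S$, every isometry between horospheres extends to an isometry between the domains. If it is an isomorphism, then the extension preserves $J$ along $t=0$, and hence everywhere. Conversely, biholomorphic Siegel domains are linearly equivalent (\cite{KMO}). A linear equivalence changes $s$ by a constant, which a dilation removes.

By the de Rham theorem, a complete simply-connected K\"ahler manifold of negative Ricci curvature has only finitely many parallel orthogonal complex structures. This gives the second assertion.

(3) By the same finiteness, the identity component of the isometry group of $M(\Omega,H)$ acts holomorphically on the domain. If it is transitive on the horosphere, then together with the dilations it is transitive on the domain. Conversely, a homogeneous Siegel domain is affinely homogeneous (\cite{KMO}). Affine automorphisms change $s$ by constants, so those preserving $s$ are transitive on $M(\Omega,H)$.
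\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \cite{VK}, there are a nonhomogeneous open convex cone $\Omega\subset\R^3$ containing no line, and a torsion-free group $\Gamma\subset\mathrm{SL}(3,\mathbb Z)$ acting properly and cocompactly on $\Omega/\R_{>0}$. The group $\mathbb Z^3\rtimes\Gamma$ preserves $\rho$, so it acts freely, properly, and cocompactly on $M(\Omega,0)$ by automorphisms. A complete, simply-connected, locally homogeneous manifold is homogeneous. Hence the quotient is not locally homogeneous, by Theorem~\ref{thm:ex}~(3).
\end{proof}

\begin{Remark}\label{rem:CY}
Let $Z$ be a complete, simply-connected, nonflat, Ricci-flat K\"ahler manifold of complex dimension $n-1\ge2$ with a global potential $f$, such as the affine quadric with the Stenzel metric. On the subset of $\C^2\times Z$ where $y_1:=\im z_1-f$ and $y_2:=\im z_2$ are positive, the potential
\begin{align*}
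s:=-\frac{(n+1)\log y_1+2\log y_2}{2(n+3)}
\end{align*}
defines a complete K\"ahler--Einstein metric. The proof of Proposition~\ref{prop:level} applies with $\delta$ replaced by a multiple of the dilation field of $z_2$. Thus $\{s=0\}$ is a complete Ricci soliton satisfying \eqref{eq:Q} with $r=1$. Its curvature is unbounded as $y_1\to\infty$.
\end{Remark}

\section{Proof of the main theorem}

We first determine the algebraic type of an $(\eta,h)$-Einstein soliton, then construct the Siegel domain, and finally treat conditions (3) and (4).

\subsection{The eigenvalues of $h$}

The following result is local and assumes nothing about $X$. The idea is to compute $\Lie_XQ$ from an explicit deformation of the contact metric structure which changes the metric, to first order, in the same way as $X$ does.

\begin{Prop}\label{prop:local}
Let $M$ be strongly pseudoconvex, $(\eta,h)$-Einstein, and a nontrivial Ricci soliton. Then $\Lie_XQ=0$, the rank $2r$ of $h$ is constant, and one of the following holds$:$
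\begin{enumerate}
\item[(i)] $h^3=h$, $k=2h$, $\lambda=-2(n+r+2)$, and $Q$ is given by \eqref{eq:Q}.
\item[(ii)] $r\ge1$ and, with $\nu:=(n+1)/(r+1)$, one has $\lambda\ge a=2r\nu-2>0$ and $Q\xi=(2n-2r\nu^2)\xi$. Every eigenvalue of $Q$ equals $\lambda$, $a$, or $2n-2r\nu^2$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $b=2(n+u)$, $\alpha:=a-\lambda$, and $\beta:=a+c-\lambda$. Then $P|_D=\alpha I+bh$ and $P\xi=\beta\xi$. By \eqref{eq:basic} and Lemmas~\ref{lem:ric} and \ref{lem:scale}, $|h|^2=2n-a-c$ is constant, $\gamma=(a+2-2n)\Phi$, and $k=2uh$. By \eqref{eq:k},
\begin{align}\label{eq:Lh}
\Lie_\xi h=2\varphi h(h-uI),\qquad \Lie_\xi(h^2)=0 .
\end{align}

\textit{Step 1: the deformation.}
The tensors $\varphi_t:=\varphi e^{tbh}$ and $g^0_t:=g(e^{tbh}\cdot,\cdot)$ form a contact metric structure with $\eta$ and $\xi$. Moreover
\begin{align*}
g_t=g(e^{tP}\cdot,\cdot)=e^{\alpha t}g_t^0|_D+e^{\beta t}\eta\otimes\eta .
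\end{align*}
A dot will denote the derivative at $t=0$.

Condition \eqref{eq:CR} says that a subbundle of $D\otimes\C$ is involutive. This is a holomorphic equation for a section of a complex Grassmann bundle, so the solutions of its linearization are stable under $\dot\varphi\mapsto\varphi\dot\varphi$. The Reeb flow provides the solution $\Lie_\xi\varphi=2h$. Hence $\dot\varphi=b\varphi h$ is a solution as well, and the Nijenhuis tensor of $\varphi_t$ is $O(t^2)$, locally with all derivatives. The proofs of Lemmas~\ref{lem:ric} and \ref{lem:scale}~(2) therefore apply to $\varphi_t$ with errors $O(t^2)$.

From \eqref{eq:k} and \eqref{eq:Lh} we obtain
\begin{align*}
\dot h=\tfrac b2\,k=buh,\qquad
\dot k=b\varphi h\Lie_\xi h+bu\,\varphi\Lie_\xi h+4buh^2=2b(h^3+u^2h).
\end{align*}
We compute $\vartheta_t$ in the frames $e^{-tbh/2}e_j$. The variation formula for the Levi-Civita connection gives
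\begin{align*}
\dot\vartheta(Y)&=\frac b2\sum_{i=1}^n g\bigl((\nabla_{e_i}h)\varphi e_i-(\nabla_{\varphi e_i}h)e_i,Y\bigr)\\
&=\frac b2\,g(\dv(h\varphi),Y)=-\frac b2|h|^2\eta(Y),
\end{align*}
where we used \eqref{eq:basic}. Thus, to first order, $\gamma_t$ remains a constant multiple of $\Phi$, with $\dot a=-b|h|^2$.

Since $\dot g=\Lie_Xg$, the derivative of the Ricci operator of $g_t$ is $\Lie_XQ$. Put
\begin{align*}
\alpha':=\alpha-bu,\qquad \beta':=\beta-2bu,\qquad m:=bu^2+n\alpha'+u\beta' .
\end{align*}
Differentiating \eqref{eq:scale} with $x=e^{\alpha t}$ and $z=e^{\beta t}$, we find
\begin{align}\label{eq:LQ}
(\Lie_XQ)|_D=A_0I+2bh^3-2mh,\qquad (\Lie_XQ)\xi=A_1\xi,
\end{align}
where
\begin{align*}
A_0:=-b|h|^2-\alpha(a+2)-2(\beta-2\alpha),\qquad A_1:=2n(\beta'-2\alpha')+\beta'|h|^2 .
\end{align*}

\textit{Step 2: $\Lie_XQ=0$.}
We work on the open dense set where the multiplicities of the eigenvalues of $Q$ and $h$ are locally constant. If $q$ is an eigenvalue of $Q$ with eigenprojection $\pi$, then $\pi(\Lie_XQ)\pi=(Xq)\pi$. The eigenvalue of $\xi$ is constant, so $A_1=0$. Each eigenvalue $\theta$ of $h|_D$ satisfies
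\begin{align*}
b\,X\theta=A_0+2b\theta^3-2m\theta .
\end{align*}
The same holds for $-\theta$, so $A_0=0$.

If $h=0$, then $\Lie_XQ=0$, $\beta=2\alpha$, and $\alpha(a+2)=0$. Nontriviality gives $a=-2$. Then $\alpha=\beta-\alpha=c=2n+2$, which is (i) with $r=0$.

From now on let $h\ne0$. If $b=0$, then $0=m=n(\alpha-\beta)$ and $g$ is Einstein. So $b\ne0$. With $w:=m/b$ we have $X\theta=2(\theta^3-w\theta)$, and hence
\begin{align*}
X(\tr h^{2j})=4j\,(\tr h^{2j+2}-w\tr h^{2j}).
\end{align*}
As $\tr h^2$ is constant, so is $\tr h^4=w\tr h^2$, and then $\tr h^6=w\tr h^4$. Thus $\tr(h^3-wh)^2=0$, that is, $h^3=wh$. By \eqref{eq:LQ}, $\Lie_XQ=0$. The nonzero eigenvalues of $h$ are $\pm\nu$, where $\nu:=\sqrt w$, and both have the same constant multiplicity $r\ge1$.

\textit{Step 3: $\nu=|u|$.}
Put $\tau:=b\nu t$. Then $\varphi_t=\varphi+\nu^{-1}(\sinh\tau)\varphi h+\nu^{-2}(\cosh\tau-1)\varphi h^2$, and \eqref{eq:Lh} gives
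\begin{align*}
h_t=\nu^{-1}(\nu\cosh\tau+u\sinh\tau)\,h .
\end{align*}
By Lemma~\ref{lem:weight}, the Ricci operator of $g_t$ at a given point is $Q$ for small $t$. The last assertion of Lemma~\ref{lem:scale} now shows that
\begin{align*}
2n\,e^{(\beta-2\alpha)t}-2r\,e^{-\beta t}(\nu\cosh b\nu t+u\sinh b\nu t)^2
\end{align*}
is independent of $t$. If $u^2\ne\nu^2$, the second term is a combination of three distinct exponentials with nonzero coefficients. At most one of them is constant, and at most one cancels the first term. Hence $u^2=\nu^2$.

\textit{Step 4: the constants.}
The equations $m=bu^2$ and $A_1=0$ read $n\alpha'+u\beta'=0$ and $(n+ru^2)\beta'=2n\alpha'$. Since $n+2u+ru^2>0$, they give $\alpha'=\beta'=0$. Then $A_0=0$ gives $a=-2ru-2$. The identity $\beta-\alpha=c=2n-2ru^2-a$ becomes
\begin{align*}
(u-1)\bigl((r+1)u+n+1\bigr)=0 .
\end{align*}
The root $u=1$ gives (i). For the other root we have $u=-\nu$ with $\nu=(n+1)/(r+1)\le n$, so $a=2r\nu-2>0$ and $\lambda=a+2(n-\nu)\nu\ge a$. The eigenvalues of $P$ are among $0,\alpha,2\alpha=\beta$, which gives (ii).
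\end{proof}

\subsection{Constructing the Siegel domain}

\begin{Thm}\label{thm:unif}
In case \textup{(i)} of Proposition~\ref{prop:local}, suppose that $M$ is complete, simply-connected, and of bounded curvature. Then $M$ is isomorphic to the horosphere of a Siegel domain.
\end{Thm}

\begin{proof}
Put $S:=I+h+\eta\otimes\xi$. For $j=0,1,2$, let $V_j:=\ker(S-jI)$, with orthogonal projection $\pi_j$. Then $\xi\in V_2$, $\varphi V_1=V_1$, and $\varphi V_0=V_2\cap D$. By Lemma~\ref{lem:weight}, the flow of $X/(n+1)$ is complete, preserves $V_j$, and multiplies lengths in $V_j$ by $e^{jt}$. Each $\pi_j$ is a polynomial in $Q$, so all its covariant derivatives are bounded.

\textit{Step 1: a nilpotent group.}
Define a connection $\tn$ as follows. For sections $Y$ of $V_i$ and $U$ of $V_j$, put
\begin{align*}
\tn_YU:=\pi_j\nabla_YU\quad(i=j),\qquad \tn_YU:=\pi_j[Y,U]\quad(i\ne j).
\end{align*}
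By the Koszul formula, $\tn$ does not change when the metrics on the $V_j$ are multiplied by constants. Hence it is invariant under the flow. The difference $\tn-\nabla$ is linear in the $\nabla\pi_j$. So the torsion $T$, the curvature $\widetilde R$, and the tensors $\tn T$ and $\tn g$ are bounded.

By Lemma~\ref{lem:weight}~(2), a bounded flow-invariant tensor $V_{i_1}\times\dots\times V_{i_p}\to V_j$ vanishes unless $j=i_1+\dots+i_p$. The same scaling argument applies to $\tn g$. We conclude that
\begin{align}\label{eq:par}
\tn_Yg=0,\qquad \tn_YT=0,\qquad \widetilde R(Y,\cdot)=0\qquad(Y\in V_1\oplus V_2),
\end{align}
and that $T(V_i,V_j)\subset V_{i+j}$, where $V_3=V_4=0$. By the definition of $\tn$, the space $T(V_i,V_j)$ is orthogonal to $V_i+V_j$. So the only possibly nonzero component of $T$ is $V_1\times V_1\to V_2$.

In particular $V_0$ is integrable, and along $V_0$ the connection on $V_1\oplus V_2$ is the Bott connection, which is flat. Together with \eqref{eq:par}, this shows that $V_1$ and $V_2$ are flat. As $M$ is simply-connected, they are trivialized by their spaces of parallel sections, which we call $W$ and $V$ respectively.

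Let $U,U'\in V\oplus W$. Then $[U,V_0]\subset V_0$, and by the Jacobi identity the same holds for $[U,U']=-T(U,U')$. Thus $[U,U']$ is parallel along $V_0$. By \eqref{eq:par} it is parallel in all directions. So $V\oplus W$ is a Lie algebra in which $V$ is central and $[W,W]\subset V$.

By \eqref{eq:par}, each $U$ has constant length along its integral curves, and is therefore complete. We obtain a right action on $M$ of the simply-connected group $G$ with this Lie algebra. Again by \eqref{eq:par}, this action preserves $V_0$ with its metric, and the functions $g(U,U')$ are constant on the orbits.

Let $\Sigma$ be the universal cover of a leaf of $V_0$; it is complete. The action defines a local diffeomorphism $G\times\Sigma\to M$. The pulled-back metric is left $G$-invariant, and the projection to $\Sigma$ is a Riemannian submersion. Such a metric is complete, since over a compact subset of $\Sigma$ it is comparable to a product metric. Hence the map is a covering, and $M=G\times\Sigma$.

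\textit{Step 2: the Hermitian map.}
We claim that
\begin{align}\label{eq:xi}
\tn_Y\xi=0\quad(Y\in V_1\oplus V_2),\qquad \tn_Y\xi=2\varphi Y\quad(Y\in V_0).
\end{align}
For $Y\in V_2$ this holds because $\nabla_Y\xi=-2\varphi Y\in V_0$. For the other cases we use \eqref{eq:Lh} with $u=1$. It gives $h[\xi,Y]=0$ for sections of $V_1$, and $(I+h)[\xi,Y]=-4\varphi Y$ for sections of $V_0$. Since $[\xi,Y]\in D$, the claim follows.

For $U,U'\in W$, the function $2g(U',\varphi U)=-g(\xi,[U',U])$ is constant along $V_1\oplus V_2$. So $\varphi U$ is parallel along $V_1\oplus V_2$. Applying $\pi_1$ to \eqref{eq:CR}, with $Y\in V_0$ and $Z=U$, we get $\tn_Y(\varphi U)=0$ as well. Thus $\varphi$ makes $W$ a complex vector space.

For $Y=U$ and $Z=U'$, the left side of \eqref{eq:CR} lies in $V_2$ and the right side lies in $V_0$. Hence $[\varphi U,\varphi U']=[U,U']$. It follows that
\begin{align*}
H(U,U'):=\tfrac14\bigl([\varphi U,U']+i[U,U']\bigr)
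\end{align*}
is a Hermitian map $W\times W\to V\otimes\C$, and that
\begin{align}\label{eq:H}
[U,U']=4\im H(U,U'),\qquad g(U,U)=-2\eta(H(U,U)).
\end{align}

\textit{Step 3: the cone.}
Identify each fiber of $V_2$ with $V$, and define
\begin{align*}
y:\Sigma\times\R\to V,\qquad y(p,t):=-\tfrac12e^{-2t}\xi_p .
\end{align*}
By \eqref{eq:xi}, we have
\begin{align}\label{eq:dy}
dy(Y)=-e^{-2t}\varphi Y\quad(Y\in T\Sigma),\qquad dy(\partial_t)=e^{-2t}\xi .
\end{align}
So $y$ is a local diffeomorphism. In the affine coordinates $y$, the derivative of the function $t$ is $\ell:=e^{2t}\eta|_V\in V^\ast$. For $v\in V$ and $Y\in V_0$ we have $[Y,v]\in V_0$, and hence $Y(\eta(v))=2g(Y,\varphi v)$. Also $\partial_t\ell=2\ell$. Together with \eqref{eq:dy}, this shows that the affine Hessian of $t$ is
\begin{align}\label{eq:hess}
\Hess t=\langle d\ell,dy\rangle=2\,(g|_\Sigma+dt^2),
\end{align}
which is a complete metric.

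By a theorem of Shima and Yagi (\cite{SY}), $y$ is a diffeomorphism onto a convex domain $\Omega$. We recall the reason. By the Cauchy--Schwarz inequality, the squared length of an affine segment, parametrized by $[0,1]$, is at most the difference of the derivatives of $t$ at its endpoints. Let two points move along two segments issuing from a common point. As long as a continuous family of segments joins them, these segments have bounded length and stay in a compact set, so the family can be continued. Being joined by a segment is therefore an open equivalence relation, and any two points are so joined.

The domain $\Omega$ is a cone. Regard $t$ as a function $B$ on $\Omega$. Then $B(e^{2t}y)=B(y)-t$ and $B''>0$, and \eqref{eq:H} gives $B'(H(U,U))<0$ for $U\ne0$.

Along a line with direction $v\ne0$, the function $f:=B'(v)$ satisfies $f'>0$ and $f'\ge2f^2$, by \eqref{eq:hess}. No such function is defined on all of $\R$, so $\Omega$ contains no line.

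Now let $v=H(U,U)$ with $U\ne0$. On a segment $\{y+\tau v\mid0\le\tau<\tau_0\}\subset\Omega$, the function $f$ is negative and increasing. Hence the $B''$-length of the segment is at most $(\tau_0|f(0)|)^{1/2}$. By completeness the whole ray lies in $\Omega$, so $v\in\overline\Omega\setminus\{0\}$. We have shown that $\Sie(\Omega,H)$ is a Siegel domain with group $G$, and that $B$ is admissible.

\textit{Step 4: the isomorphism.}
Consider the diffeomorphism
\begin{align*}
M=G\times\Sigma\to M_B\subset G\times\Omega,\qquad(q,p)\mapsto(q,y(p,0)).
\end{align*}
Compare $g$ with \eqref{eq:metric}. The map is isometric on $V_0$ by \eqref{eq:hess}, on $V_1$ by \eqref{eq:H}, and on $V_2$ by \eqref{eq:dy} and \eqref{eq:hess}. It preserves $\xi=-2y$. It preserves $\varphi$ by \eqref{eq:dy} and the choice of the complex structure on $W$. So it is an isomorphism.

Comparing \eqref{eq:Q} with \eqref{eq:gauss}, we get $\overline{\Ric}=\lambda\overline g_B$ on $TM_B$. Both sides are invariant under $J$ and under the dilations, so the equality holds on the whole domain. The metric $\overline g_B$ is complete by \eqref{eq:hess} and the argument at the end of Step~1. It is therefore the metric $\overline g$ of Section~\ref{sec:siegel}. Since $B'=-B''(y,\cdot)$, the metric determines $B$ up to a constant. Thus a dilation maps $M_B$ onto $M(\Omega,H)$.
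\end{proof}

\subsection{Potential fields preserving the contact distribution}

In this subsection, $M$ is a strongly pseudoconvex nontrivial Ricci soliton.

\begin{Lem}\label{lem:contact}
Suppose that $\Lie_X\eta=\sigma\eta$ for a constant $\sigma$, and put $E:=-\varphi\Lie_X\varphi$. Then $\sigma\ne0$, the functions $|h|^2$ and $\tr E^2$ are constant, and
\begin{align}
&P=\sigma(I+\eta\otimes\xi)+E,\qquad E=2nh+k,\label{eq:E}\\
&\tr(hE)=\sigma\,(|h|^2+\sigma-2n-2).\label{eq:hE}
\end{align}
\end{Lem}

\begin{proof}
We have $[X,\xi]=-\sigma\xi$ and $\Lie_X\Phi=\sigma\Phi$, and $E$ anticommutes with $\varphi$. Differentiating $g=-\Phi(\cdot,\varphi\cdot)+\eta\otimes\eta$ gives the formula for $P$. Lemma~\ref{lem:ric} gives $E=2nh+k$, and \eqref{eq:basic} gives $|h|^2=2n-\lambda-2\sigma$. The scalar curvature is constant, so Proposition~\ref{prop:known}~(1) yields
\begin{align}\label{eq:E2}
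\tr P^2=(2n+4)\sigma^2+\tr E^2=-2(n+1)\lambda\sigma .
\end{align}
In particular $\sigma\ne0$.

Next, $2\Lie_Xh=2hE+\varphi\Lie_\xi E-2\sigma h$. Since $\tr(h\Lie_Xh)=0$ and $\tr(h^2E)=0$, we get $\tr(h\varphi\Lie_\xi E)=2\sigma|h|^2$. On the other hand, $\tr(h\varphi E)=-\tr(h\Lie_\xi h)=0$. Differentiating this along $\xi$, and using $(\Lie_\xi h)\varphi=-k-2h^2$, we get $\tr(h\varphi\Lie_\xi E)=\tr(kE)$. Hence $\tr E^2-2n\tr(hE)=2\sigma|h|^2$. Together with \eqref{eq:E2}, this gives $\tr(hE)=-\sigma(\lambda+\sigma+2)$, which is \eqref{eq:hE}.
\end{proof}

\begin{Prop}\label{prop:alg}
Suppose that $M$ is complete and of bounded curvature, that $X$ preserves $D$, and that $\Lie_XQ=0$. Then $M$ is $(\eta,h)$-Einstein.
\end{Prop}

\begin{proof}
Write $\Lie_X\eta=\sigma\eta$ for a function $\sigma$. We have $\tr P=2\dv X=2(n+1)\sigma$, so $X\sigma=0$ and $\psi_t^\ast\eta=e^{\sigma t}\eta$. This form has unit length for $g_t$ for all $t$, which forces $P\xi=2\sigma\xi$. Then $g([X,\xi],Y)=-(\Lie_Xg)(\xi,Y)=0$ for $Y\in D$. Differentiating $d\eta(\xi,\cdot)=0$ along $X$, we obtain $d\sigma|_D=0$. So $\sigma$ is constant, and Lemma~\ref{lem:contact} applies. Moreover
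\begin{align*}
\psi_t^\ast E=E,\qquad\psi_t^\ast\varphi=\varphi e^{tE},\qquad\psi_t^\ast\xi=e^{-\sigma t}\xi .
\end{align*}

At a given point, let $D_\varepsilon$ denote the $\varepsilon$-eigenspace of $E|_D$, so that $\varphi D_\varepsilon=D_{-\varepsilon}$. Replacing $g$ by $g_t$ multiplies the norm of a map $D_\varepsilon\to D_{\varepsilon'}$ by $e^{(\varepsilon'-\varepsilon)t/2}$.

Put $\Lambda:=-(2\sigma)^{-1}\Lie_\xi E$. The tensors $\Lambda$ and $\Lie_\xi\Lambda$ are bounded, by Lemma~\ref{lem:weight}~(1), \eqref{eq:k}, and \eqref{eq:E}. Under $\psi_t^\ast$ they are multiplied by $e^{-\sigma t}$ and $e^{-2\sigma t}$. Lemma~\ref{lem:weight}~(2) gives
\begin{align*}
[E,\Lambda]=2\sigma\Lambda,\qquad[E,\Lie_\xi\Lambda]=4\sigma\Lie_\xi\Lambda .
\end{align*}
Differentiating the first identity gives $[E,\Lie_\xi\Lambda]=2\sigma\Lie_\xi\Lambda$. Hence $\Lie_\xi\Lambda=0$.

The derivation $\mathcal D:=\Lie_\xi-\ad\Lambda$ therefore annihilates $E$ and $\Lambda$. So $\mathcal D\varphi$ anticommutes with $E$, and $\psi_t^\ast(\mathcal D\varphi)=e^{-\sigma t}(\mathcal D\varphi)e^{tE}$ has $g_t$-norm $e^{-\sigma t}|\mathcal D\varphi|$. Since $\mathcal D\varphi$ is bounded, it vanishes. We obtain
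\begin{align*}
2h=\Lambda\varphi-\varphi\Lambda,\qquad k=[\Lambda,\varphi h]=\tfrac12[\Lambda,\varphi\Lambda\varphi].
\end{align*}
The map $\Lambda$ raises the eigenvalue of $E$ by $2\sigma$, and $\varphi\Lambda\varphi$ lowers it by $2\sigma$. So $k$ commutes with $E$, and by \eqref{eq:E} so does $h$.

For $Y\in D_\varepsilon$ we have $\Lambda\varphi Y\in D_{2\sigma-\varepsilon}$ and $\varphi\Lambda Y\in D_{-2\sigma-\varepsilon}$, while their difference lies in $D_\varepsilon$. Hence $\Lambda$ vanishes on $D_\varepsilon$ unless $\varepsilon=-\sigma$. For $\varepsilon\ne\pm\sigma$, it follows that $h$, $k$, and $E$ vanish on $D_\varepsilon$. On $D_\sigma$ we get $k=2h^2$, that is,
\begin{align*}
2h^2+2nh=\sigma I .
\end{align*}

Suppose that $h|_{D_\sigma}$ has two eigenvalues $u>v$ at some point, with multiplicities $p,q\ge1$. Then $u+v=-n$, $\sigma=-2uv$, and $v<0$. Equation \eqref{eq:hE} becomes
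\begin{align*}
n+1+uv=p\,u(u-1)+q\,v(v-1).
\end{align*}
Note that $u(u-1)+v(v-1)=n^2+n-2uv$ and $p\le n$. If $u\notin(0,1)$, we get $3uv\ge n^2-1$, which contradicts $uv<n^2/4$. If $u\in(0,1)$, we get $3uv\ge n^2-1-n/4>0$, which contradicts $uv<0$.

So at each point $E$ is a multiple of $h$. Since $|h|^2$ and $\tr(hE)$ are constant, $E=bh$ for a constant $b$. Now \eqref{eq:E} gives \eqref{eq:eh}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The horospheres satisfy (2), (3), and (4), by Theorem~\ref{thm:ex} and Proposition~\ref{prop:level}. So does $E^{n+1}\times S^n(4)$, which is the tube $\{|\im z|=1/2\}\subset\C^{n+1}$. Its potential field is $-2(n-1)$ times the tangential part of the position field. Proposition~\ref{prop:alg} shows that (4) implies (2).

Assume (3). Write the ambient field along $M$ as $X+fN$. Then $\Lie_Xg=\tau g-2f\,g(S\cdot,\cdot)$ for a constant $\tau$. By \eqref{eq:shape},
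\begin{align*}
Q=(\lambda+\tau-2f)I-2fh+c\,\eta\otimes\xi
\end{align*}
for some function $c$. By Lemma~\ref{lem:scale}~(1), $f$ is constant. By \eqref{eq:basic}, $\dv(\varphi h)$ is a multiple of $\xi$. Since $\nabla^D\varphi=0$, the same is true of $\dv h$. The contracted Bianchi identity now gives $dc|_D=0$, so $c$ is constant. This proves (2).

Finally, assume (2) and apply Proposition~\ref{prop:local}. In case (i), Theorem~\ref{thm:unif} gives (1). In case (ii), the soliton is shrinking, and $X$ is complete by Lemma~\ref{lem:weight}. By Proposition~\ref{prop:known}~(1) and (2), it is gradient and $Q$ has a kernel. Hence $r\nu^2=n$, which is equivalent to $(n-r)(nr-1)=0$. So $r=n$, $Q\xi=0$, and $0\le Q\le\lambda$. By Proposition~\ref{prop:known}~(3), $\xi$ is tangent to a Euclidean factor, and $R(\cdot,\cdot)\xi=0$. Thus $M$ is a $(0,0)$-space. Complete simply-connected non-Sasakian $(\kappa,\mu)$-spaces are determined by the dimension and $(\kappa,\mu)$ (\cite[Theorem~3]{Bo}). Therefore $M$ is isomorphic to $E^{n+1}\times S^n(4)$.
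\end{proof}

\end{document}
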